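\documentclass[letterpaper,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\textup{GL}}

\title{Equal pinhole camera images of arbitrary point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N05, 14M12, 68T45}

\begin{document}
\begin{abstract}
The centers-variety of two ordered point sets in $\PP^3$ records the pairs of camera centers from which the two sets look the same. Ottaviani and Thomas determined it for generic points. We remove the genericity assumption. For any number of points in any position, the centers-variety has at most three isolated points, and each of its components is rational or a curve of genus one. We also classify the camera pairs that can be moved while the two images stay equal: they come in six types. The proofs use cubic scrolls in $\PP^4$ and the Gale transform, and need no computer calculations.
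\end{abstract}
\maketitle

\section{Introduction}
We work over $\CC$. A {\em camera} is a projection $\PP^3\dashrightarrow\PP^2$ given by a $3\times4$ matrix $A$ of rank three, and its {\em center} is the point $a=\ker A$. Let
\[
\X=(x_1,\ldots,x_n)\quad\textup{and}\quad\Y=(y_1,\ldots,y_n)
\]
be ordered sets of points in $\PP^3$, with repetitions allowed. A pair of cameras $(A,B)$ with centers $a\notin\X$ and $b\notin\Y$ is a {\em match} if $Ax_i=By_i$ in $\PP^2$ for all $i$. We identify matches that differ by a change of coordinates in $\PP^2$. The {\em centers-variety} of $(\X,\Y)$ is the Zariski closure in $\PP^3\times\PP^3$ of the set of center pairs $(a,b)$ of matches. Ottaviani and Thomas introduced this variety and proved the following.

\begin{theorem}\cite[Theorem 2]{OT}\label{thm:OT}
For generic $\X$ and $\Y$, the centers-variety is $\PP^3\times\PP^3$ if $n\le4$, a rational $4$-fold if $n=5$, a quadric surface blown up at six points if $n=6$, three points if $n=7$, and empty if $n\ge8$.
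\end{theorem}

Special configurations of any size can have equal images. In fact, when $n\geq 8$, every pair of configurations with equal images falls outside Theorem~\ref{thm:OT}. This leads to the question studied here.

\begin{question*}
Let $\X$ and $\Y$ be arbitrary. How many isolated points can the centers-variety have, what can its other components be, and when do they occur?
\end{question*}

The first part does not follow from Theorem~\ref{thm:OT} by specialization, since a match can be isolated for $(\X,\Y)$ without being isolated for any seven of the pairs (Remark~\ref{rem:sharp}).

{\bf The main results.} The following theorem answers the Question with no hypothesis on the points.

\begin{theorem}\label{thm:main}
Let $\X$ and $\Y$ be any two ordered sets of $n$ points in $\PP^3$.
\begin{enumerate}
\item The centers-variety has at most three isolated points. In particular, if it has four points then it is infinite. The bound is attained, with distinct points, for every $n\ge7$.
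\item Every irreducible component of the centers-variety is rational or a curve of genus one. Its projection to either $\PP^3$ is a linear space, a quadric surface, or a curve of degree at most four.
\item A match moves in a positive-dimensional family of matches if and only if it is of one of the six types in Definition~\ref{def:critical}. If the common image contains four points in general position, this happens if and only if $(a,b)$ is not an isolated point of the centers-variety.
\end{enumerate}
\end{theorem}

More can be said when neither set has four coplanar points and the two sets are not projectively equivalent. Then the centers-variety is an irreducible rational surface for $n=6$, has dimension at most one for $n\ge7$, and has at most two isolated points for $n\ge8$ (Theorem~\ref{thm:lgp}). We do not determine which combinations of components occur together, nor which matches are real.

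Synthetic work on questions of this kind goes back to Sturm \cite{Sturm}. The analogous problem for projections $\PP^2\dashrightarrow\PP^1$ is treated in \cite{flatland}, where matches correspond to $3\times3$ matrices of rank two in a linear space. Part (3) is similar in spirit to the classification of critical configurations for reconstructing a scene from its images \cite{HK,Bra}.

{\bf Our central tool.} By \cite[Theorem 2]{flatland}, a match exhibits $\X$ and $\Y$ as projections of a single set $\Z\subset\PP^4$ from two points $a'$ and $b'$. We observe that every other match is a possibly degenerate cubic scroll through $\Z\cup\{a',b'\}$. This parallels the use of quadrics through a scene and two camera centers in \cite{Bra,CTV}. Eisenbud and Popescu \cite[Example 3.4]{EP} used the Gale transform to find two cubic scrolls through nine general points of $\PP^4$, which accounts for the number $3=1+2$ in Theorem~\ref{thm:OT}. Our task is to control the scrolls through a finite set in arbitrary position.

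{\bf Organization of the paper.} In \S~\ref{sec:setup} we collect facts about matches and matrices of linear forms. Part (2) of Theorem~\ref{thm:main} is proved in \S~\ref{sec:components}. In \S~\ref{sec:critical} we list the six types and show that they move, and in \S~\ref{sec:eight}--\ref{sec:seven} we show that the list is complete. Parts (1) and (3) are deduced in \S~\ref{sec:isolated}. We finish in \S~\ref{sec:lgp} with configurations that have no four coplanar points.

\section{Matches and their reconstructions}\label{sec:setup}

\subsection{The variety of matches}
We use the same letter for a point and a vector representing it. Let $\mathcal S$ be the variety of camera pairs modulo $(A,B)\sim(gA,\lambda gB)$, for $g\in\GL(3)$ and $\lambda\in\CC^*$. It is a $\mathrm{PGL}(3)$-bundle over $\PP^3\times\PP^3$, so it is smooth of dimension $14$. The matches form a locally closed subset $\Sigma\subset\mathcal S$.

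For $s=(A,B)\in\mathcal S$, the $2\times2$ minors of the matrix with rows $Ax$ and $By$ span a $3$-dimensional space $N_s$ of bilinear forms. Let $I$ be the space of bilinear forms vanishing at all $(x_i,y_i)$, and put
\[
\rho:=\dim\langle x_1\otimes y_1,\ldots,x_n\otimes y_n\rangle=16-\dim I.
\]
Then $s$ is a match if and only if $N_s\subset I$, $a\notin\X$ and $b\notin\Y$. Hence, near any match, $\Sigma$ is defined by any $\rho$ pairs with independent tensors, and each pair contributes two equations.

\subsection{Reconstructions}
A point $s=(A,B)$ of $\mathcal S$ is determined by the subspace
\[
\PP^4=\{(x,y): Ax=By\}\subset\PP^7,
\]
and determines it up to rescaling $y$. The projections $A'(x,y)=x$ and $B'(x,y)=y$ have centers $a'=(0,b)$ and $b'=(a,0)$. We call $L=\langle a',b'\rangle$ the {\em baseline}. Let $U$ be the space of linear forms on $\PP^4$. The forms in $x$ alone are those vanishing at $a'$, and the forms in $y$ alone are those vanishing at $b'$. The entries of $w:=Ax=By$ are a basis of the space $U_0$ of forms vanishing on $L$. The tangent space of $\mathcal S$ at $s$ is $U^3/\CC w$, where the deformation $(A+\tau\dot A,B+\tau\dot B)$ has tangent vector $\dot Ax-\dot By$.

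If $s$ is a match, scale the vectors so that $Ax_i=By_i$. The points $z_i=(x_i,y_i)$ form a set $\Z\subset\PP^4\setminus L$, the {\em reconstruction} of \cite{flatland}. Put $\Gamma=\Z\cup\{a',b'\}$. Restriction to $\PP^4$ maps the bilinear forms onto the $13$-dimensional space of quadrics through $a'$ and $b'$, with kernel $N_s$. So the space of quadrics through $\Gamma$ has dimension
\begin{align}\label{eq:quadrics}
\dim I_2(\Gamma)=13-\rho.
\end{align}

\subsection{Matrices of linear forms}\label{subsec:matrices}
We write $M\cong M'$ if two matrices of linear forms differ by invertible constant row and column operations. A {\em generalized} row or column is a nontrivial linear combination of rows or columns. A matrix is {\em $1$-generic} if no equivalent matrix has a zero entry. We use the following standard facts; see \cite[Lectures 9 and 22]{Harris}.

The minors of a $1$-generic $2\times3$ matrix define a twisted cubic in $\PP^3$. In $\PP^4$ they define an irreducible nondegenerate cubic surface, a {\em cubic scroll}. The scroll is smooth unless the matrix vanishes at a point, in which case it is a cone over a twisted cubic with that vertex. The scroll determines the matrix up to equivalence, since the rows span the linear syzygies of its ideal.

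A $2\times2$ matrix with irreducible determinant $f$ is determined by $f$ up to equivalence and transposition. If $f$ has rank three, the matrix is equivalent to its transpose. A $2\times2$ matrix with nonzero reducible determinant is equivalent to a triangular matrix.

\section{The components of the centers-variety}\label{sec:components}

The following result contains Theorem~\ref{thm:main}(2).

\begin{theorem}\label{thm:components}
Let $K$ be an irreducible component of $\Sigma$, and let $Z_a,Z_b\subset\PP^3$ be the closures of the loci of its centers.
\begin{enumerate}
\item Each of $Z_a,Z_b$ is a linear space, a quadric surface, a plane curve of degree at most three, or a nonplanar curve of degree at most four.
\item The closure of the image of $K$ in $\PP^3\times\PP^3$ is rational or a curve of genus one.
\end{enumerate}
\end{theorem}

We first set up equations. Reorder the pairs so that $x_1,\ldots,x_r$ is a basis of the span of the vectors $x_i$. For $t\in\CC^r$, define a linear map $h_t$ on this span by $h_tx_k=t_ky_k$ for $k\le r$. For every match there is a $t$, unique up to scale, with $A=Bh_t$ on the span. If $r<4$, the extension of $A$ to $\CC^4$ is subject only to open conditions. Hence $\Sigma$ is an open subset of a vector bundle over
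\[
\Delta=\{(t,b)\in\PP^{r-1}\times(\PP^3\setminus\Y) : h_tx_i\in\langle y_i,b\rangle\textup{ for all }i\}.
\]
On $\Delta$ write $h_tx_i\equiv\mu_ib$ modulo $y_i$. Where $\mu_j\ne0$, we can fix the relative scale of $t$ and $b$ by $\mu_j=1$. This identifies $\Delta\cap\{\mu_j\neq0\}$ with an open subset of the locus in
\[
\PP^r_j=\{(t:b) : b-h_tx_j\in\CC y_j\}\cong\PP^r
\]
on which all the $2\times3$ matrices
\begin{align}\label{eq:T}
T_i=\begin{pmatrix}h_tx_i \bmod y_i\\ b\bmod y_i\end{pmatrix}
\end{align}
have rank at most one. The minors of the $T_i$ are quadrics, and they vanish wherever $b=0$.

\begin{proof}[Proof of Theorem~\ref{thm:components}]
(1) By symmetry it suffices to treat $Z=Z_b$, and we may assume that $Z$ is not a linear space. Let $K'$ be the component of $\Delta$ under $K$. Call $j$ {\em active} if $\mu_j$ is not identically zero on $K'$. Some $j$ is active, since otherwise $b$ is unconstrained and $Z=\PP^3$. Let $D\subset\PP^r_j$ be the closure of $K'\cap\{\mu_j\ne0\}$ and let $V$ be its span. Then $D$ is a component of the locus in $V$ cut out by the minors, $D\ne V$, and $Z$ is a linear projection of $D$.

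{\em Suppose that $Z$ spans $\PP^3$.} Then the second row of each $T_i$ has independent entries on $V$. If $T_i|_V$ is equivalent to $\left(\begin{smallmatrix}k&*&*\\0&l_1&l_2\end{smallmatrix}\right)$, then $k\ne0$ and $kl_1=kl_2=0$ on $D$, so $l_1=l_2=0$ on $V$. Thus each $T_i|_V$ is $1$-generic or imposes no condition. If $\dim V=3$, then $Z$ is a twisted cubic.

If $\dim V=4$, then $D$ is a component of an intersection of cubic scrolls through the center of projection $o$. If $D$ is a scroll, then $Z$ is a quadric or a twisted cubic. Otherwise $D$ is a curve on two distinct scrolls. These do not lie on a common pencil of quadrics, whose base locus would be a surface of degree four. So $D\cup\{o\}$ lies on five independent quadrics. They remain independent on any hyperplane, because $D$ is irreducible and nondegenerate.

Assume $\deg Z\ge5$. A general hyperplane through $o$ then contains five points of $D$ whose projections from $o$ are distinct, with no three collinear. Pairs of planes through $o$ separate each of the five from the other four, and some pair of planes contains all five and misses $o$. So these six points lie on only four independent quadrics of the hyperplane, a contradiction.

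{\em Suppose that $Z$ is a curve spanning a plane $\Pi$.} If $\dim V=2$, then $Z$ is a conic. If $\dim V=3$, then $D$ is a quadric cone over $Z$, a twisted cubic, or the complete intersection of two of the quadrics. In the last case it contains the center of projection. In each case $\deg Z\le3$.

It remains to consider the case in which $\dim V=4$ for every active $j$. Then $r=4$, and $t$ satisfies no linear equation on $K'$, so the inactive indices impose no condition. For active $j$ we have $b\in\Pi$ on all of $\PP^4_j$, so $h_tx_j\in\Pi$ for all $t$. Since $Bh_t$ has rank three on $K$ and $b\in\Pi$, one of $y_1,\ldots,y_4$ lies outside $\Pi$, say $y_4$. Thus $t_4$ does not appear in $h_tx_j$, and $\Delta$ is defined by linear equations in $t_1,t_2,t_3$ with coefficients linear in $b$. Their generic rank on $Z$ is smaller than on $\Pi$, since otherwise $K'$ would lie in an irreducible family over $\Pi$. So a minor of size at most three vanishes on $Z$ but not on $\Pi$.

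(2) The fiber of $K$ over a general $b\in Z_b$ is open in the projective space of matrices $A$ with $Ax_i\in\CC By_i$ for all $i$. Let $\Theta_b$ be the closure of the locus of their centers. Place $B\Y$ in a plane of $\PP^3$. The matches of $(\X,B\Y)$ whose second center is off this plane form an irreducible open set. So, by (1), $\Theta_b$ is a linear space, a quadric or a curve. The generic $\Theta_b$ is unirational over the field $\CC(Z_b)$, and for varieties of these three kinds this implies rationality over that field.

Hence the image of $K$ is birational to $Z_b\times\PP^k$, and likewise to $Z_a\times\PP^{k'}$. If it is not rational, then $Z_a$ and $Z_b$ are both curves of genus one by (1). The rational variety $\Theta_b\subset Z_a$ is then a point, so $k=0$.
\end{proof}

\section{Critical matches}\label{sec:critical}

\begin{definition}\label{def:critical}
A match is {\em critical} if its reconstruction satisfies one of the following.
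\begin{enumerate}
\item[(C1)] $\Z$ lies in the union of a hyperplane and a plane containing $L$.
\item[(C2)] One of the projections $A,B,A',B'$ is not determined by its effect on the points. For $A$, this means that some matrix $\tilde A\notin\CC A$ has $\tilde Ax_i\in\CC Ax_i$ for all $i$. For $B$ use the $y_i$, and for $A'$ and $B'$ use the $z_i$.
\item[(C3)] $\Gamma$ lies on five linearly independent quadrics that are the $4\times4$ Pfaffians of a skew-symmetric $5\times5$ matrix of linear forms.
\item[(C4)] $\Gamma\subset H\cup\Lambda$, where $H\supset L$ is a hyperplane, $\Lambda\not\subset H$ is a line or plane missing $a'$ and $b'$, and $(\Gamma\cup\Lambda)\cap H$ lies on two independent quadrics of $H$.
\item[(C5)] $\Z\subset P\cup P'\cup\Lambda$, where $P\supset L$ is a plane, $P'$ is a plane meeting $P$ in a line, and $\Lambda$ is a line meeting $P$.
\item[(C6)] $\rho\le6$, or $\rho=7$ and three distinct points of $\Z$ lie on a line missing $a'$ and $b'$.
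\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:critical}
A match is an isolated point of $\Sigma$ if and only if it is not critical. There are at most three such matches.
\end{theorem}

\begin{remark}
A typical instance of (C1) has $y_i=hx_i$ for a projective transformation $h$, except for pairs lying in $\ell\times h\ell$ for one line $\ell$. The centers $(a,ha)$ then slide along $\ell\times h\ell$. Condition (C2) for $A$ is the classical twisted cubic ambiguity of camera resection \cite{Buchanan}. A typical instance of (C3) consists of the images of the same points of an elliptic curve under two embeddings of degree four. In (C4) and (C5) the centers move inside two fixed planes.
\end{remark}

Call a match {\em flat} if its image lies in the union of a line and a point. Equivalently, the image has no four points in general position. Flat matches satisfy (C1). Also, (C1) is a closed condition on $\Sigma$, since the hyperplane and the plane vary in projective families.

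\subsection{Critical matches move}

\begin{proposition}\label{prop:move}
A critical match $s=(A,B)$ is not isolated in $\Sigma$.
\end{proposition}

\begin{proof}
The conditions $a\notin\X$ and $b\notin\Y$ are open. So it suffices to deform $s$ nontrivially while keeping $Ax_i$ and $By_i$ dependent.

(C1) Let the hyperplane be $\alpha(x)=\beta(y)$, and let $c\in\CC^3$ be the image of the plane. Take $(A+\tau c\alpha,B+\tau c\beta)$. The two image vectors agree on the hyperplane, and both are multiples of $c$ on the plane. The tangent vector $c(\alpha-\beta)$ is not in $\CC w$.

(C2) For $A$, take $(A+\tau\tilde A,B)$. For $B'$ and a second matrix $\tilde B$, take the camera pairs given by the subspaces $\{(A'z,B'z+\tau\tilde Bz)\}\subset\PP^7$. The tangent vector is $B\tilde Bz$. If it equals $\lambda w$, then $\tilde Bz-\lambda B'z=h(z)b$ for some $0\ne h\in U$. Since $b\neq y_i$, we get $h(z_i)=0$ for all $i$, and (C1) applies. The other two cases are symmetric.

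(C3) Let $\Omega$ be the set of skew matrices $\Phi$ whose Pfaffians are independent and vanish at $a'$ and $b'$. The second condition says that $\Phi(a')$ and $\Phi(b')$ have rank at most two, so $\Omega$ is irreducible. Let $I_\Phi$ be the $8$-dimensional space of bilinear forms that restrict into the span of the Pfaffians. The set $\{(\Phi,s'):N_{s'}\subset I_\Phi\}$ is closed in $\Omega\times\mathcal S$ and contains $\Omega\times\{s\}$. For the given $\Phi$ we have $I_\Phi\subset I$. By semicontinuity of local fiber dimension, it suffices to show that $s$ is not isolated in the fiber over a general $\Phi$.

The ideal of an elliptic normal quintic is generated by such Pfaffians \cite{BE}, so a general $\Phi\in\Omega$ defines a smooth elliptic quintic $E$ through $a'$ and $b'$. For $p\in E$, define $q\in E$ by the linear equivalence $a'+p\sim b'+q$. The isomorphism
\[
H^0(\OO_E(1)(-a'-p))\cong H^0(\OO_E(1)(-b'-q))
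\]
pairs three forms in $x$ with three forms in $y$. This gives $s_p\in\mathcal S$ whose minors vanish on $E$. We have $s_{b'}=s$, and the first center of $s_p$ is the projection of $p$ from $a'$, which moves.

(C4) Choose coordinates so that $H=\{w_0=0\}$. Let $\Lambda$ be defined by $\alpha(x)=\beta(y)$, where $\alpha$ and $\beta$ are vectors of $c$ forms and $c\in\{2,3\}$ is the codimension. For a $2\times c$ matrix $\xi$, add $\xi\alpha$ and $\xi\beta$ to the last two rows of $A$ and $B$. This family is immersed in $\mathcal S$ at $\xi=0$, and its two image vectors agree on $\Lambda$. On $H$ only one minor $q_\xi$ survives. It lies in the $(2c+1)$-dimensional space of quadrics of $H$ through $a'$, $b'$ and $\Lambda\cap H$. Asking that $q_\xi$ lie in the span of the two given quadrics imposes $2c-1$ equations on $2c$ parameters, and $\xi=0$ is a solution.

(C5) Unless (C1) holds, $\langle P,P'\rangle$ and $\langle P,\Lambda\rangle$ are distinct hyperplanes, say $w_0=0$ and $w_1=0$. Let $P'$ be given by $w_0=0$ and $\alpha(x)=\beta(y)$. Write $u_k,v_k$ for the rows of $A,B$, and consider the cameras
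\[
(u_0,\ u_1,\ u_2+\tau\alpha+\nu u_0),\qquad(\mu v_0,\ v_1,\ v_2+\tau\beta).
\]
This family is immersed at $(\tau,\nu,\mu)=(0,0,1)$. The image vectors are dependent on $P$ and on $P'$. They are dependent on $\Lambda$ if $\mu(w_2+\tau\alpha+\nu w_0)=w_2+\tau\beta$ there. These are two equations in three parameters.

(C6) If $\rho\le6$, then $\Sigma$ has local dimension at least $14-12$. In the other case, the three points give independent tensors, which four more pairs complete to a basis. Impose $Ax=\mu By$ on the line, with a new unknown $\mu$, together with the equations of the four pairs. These are $6+8$ equations in $15$ unknowns, and $\mu$ is determined by the cameras.
\end{proof}

\subsection{The other matches seen from a noncritical one}\label{subsec:noncritical}
Until the end of \S~\ref{sec:seven}, fix a noncritical match $s_0=(A_0,B_0)$ and work in its reconstruction. Call a match $s\ne s_0$ {\em ordinary} if its own reconstruction does not satisfy (C1).

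\begin{proposition}\label{prop:two}
There are at most two ordinary matches.
\end{proposition}

This implies Theorem~\ref{thm:critical}. Indeed, (C1) is closed, so all other matches near $s_0$ are ordinary, and hence $s_0$ is isolated. Moreover, every other noncritical match is ordinary. Since (C6) fails we have $\rho\geq7$, and we prove Proposition~\ref{prop:two} in the next two sections, after some preparation.

\begin{lemma}\label{lem:bilinear}
If $s_1\neq s_2$ are any matches with $N_{s_1}\cap N_{s_2}\ne0$, then both satisfy (C1).
\end{lemma}

\begin{proof}
In suitable image coordinates for each match, the common form is the minor $u_1v_2-u_2v_1$ of the first two rows of the cameras. This form determines $\langle u_1,u_2\rangle$, and then $u_1,u_2$ determine $v_1,v_2$. So we may assume that $A_2$ and $B_2$ have the same first two rows as $A_1$ and $B_1$. Let $\alpha,\beta$ be their third rows. In the reconstruction of $s_1$, each point has $u_1=u_2=0$ or $\alpha=\beta$. The form $\alpha-\beta$ is nonzero there, because $s_1\ne s_2$.
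\end{proof}

For a match $s=(A,B)\ne s_0$, let $M_s$ be the $2\times3$ matrix on $\PP^4$ with rows $Ax$ and $By$. By Lemma~\ref{lem:bilinear}, its minors span a $3$-dimensional space $J_s\subset I_2(\Gamma)$. If $b=b_0$, we could take $B=B_0$, and $A$ would give (C2) for $A_0$. So $b\ne b_0$, and likewise $a\ne a_0$. It follows that $M_s$ has rank exactly one at every point of $\Gamma$. Its two rows are, up to scale, the only generalized rows vanishing at $a'$ and at $b'$. Hence the equivalence class of $M_s$ determines $s$.

A hyperplane $H=\{k=0\}$ is a {\em wall} of $s$ if
\begin{align}\label{eq:wall}
M_s\cong\begin{pmatrix}k&e_1&e_2\\0&l_1&l_2\end{pmatrix}.
\end{align}
In this case put $P=\{l_1=l_2=0\}$, and let $Q\subset H$ be defined by $q=e_1l_2-e_2l_1$. The zero set of $J_s$ is $P\cup Q$, and it contains $\Gamma$.

\begin{lemma}\label{lem:wall}
A wall $H$ contains $L$. The set $P$ is a plane that misses $a'$ and $b'$ and is not contained in $H$. The set $Q$ is a quadric surface containing the line $P\cap H$. The match $s$ is determined by $H$, $P$ and the equation of $Q$.
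\end{lemma}

\begin{proof}
A generalized column of $M_s$ has entries $\alpha(x)$ and $\beta(y)$, both nonzero. For the first column of \eqref{eq:wall}, both are multiples of $k$. So $k\in U_0$, and the second row of \eqref{eq:wall} involves both rows of $M_s$. Hence $a',b'\notin P$. The forms $l_1,l_2$ are independent because the minors are. If $P\subset H$ then $\Gamma\subset H$, which is (C1). So $k,l_1,l_2$ are independent. If $q=kl$, then $l\in\langle l_1,l_2\rangle$ and the minors are dependent. Thus $q|_H\ne0$. Finally, $q|_H$ determines $(e_1,e_2)$ modulo $k$ and modulo multiples of $(l_1,l_2)$, which are column and row operations.
\end{proof}

\section{$\rho\ge8$}\label{sec:eight}

Let $s_1,s_2$ be distinct ordinary matches, with matrices $M_1,M_2$ and spaces of minors $J_1,J_2$. The next two lemmas make no assumption on $\rho$.

\begin{lemma}\label{lem:common}
If $s_1$ and $s_2$ have a common wall $H$, then $Q_1=Q_2$ is smooth, the lines $P_1\cap H$ and $P_2\cap H$ lie in opposite rulings, and $\rho\ge8$.
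\end{lemma}

\begin{proof}
The set $\Gamma\setminus H$ lies in $\Lambda=P_1\cap P_2$. It has at least two points because (C1) fails, so $\Lambda$ is a line or a plane. Since (C4) fails, only one quadric of $H$ contains $(\Gamma\cup\Lambda)\cap H$. Thus $Q_1=Q_2=:Q$, and $P_1\ne P_2$ by Lemma~\ref{lem:wall}. So $\Lambda$ is a line, and $P_1\cap H$, $P_2\cap H$ are distinct lines on $Q$ through $p=\Lambda\cap H$. Write $M_1$ as in \eqref{eq:wall}.

If $Q$ is singular at $p$, then $e_1(p)=e_2(p)=0$, so $M_1|_\Lambda$ is $k$ times a constant matrix. Then $s_1$ sends the points off $H$ to a single point, and it sends the points on $H$ to a line. So $s_1$ is flat, a contradiction.

Thus $Q$ has two lines through a smooth point, and it is either smooth or a pair of planes $R\cup R'$ with $p\in R\setminus R'$. In the second case $P_1\cap H\subset R$, so we may assume that $R=\{k=l_1=0\}$. Then $e_1\in\langle k,l_1\rangle$, and we can clear $e_1$ by a row and a column operation. So $l_1=0$ is also a wall, $R\supset L$, and $\Z\subset R\cup R'\cup\Lambda$ gives (C5). Hence $Q$ is smooth, and the two lines lie in opposite rulings.

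The members of $I_2(\Gamma)$ that vanish at $p$ restrict to multiples of $q$ on $H$. Those that restrict to zero are products $kl$ with $l$ vanishing on $\Lambda$. So $\dim I_2(\Gamma)\le1+1+3$, and $\rho\ge8$ by \eqref{eq:quadrics}.
\end{proof}

\begin{lemma}\label{lem:share}
If $J_1\cap J_2\ne0$, then $s_1$ and $s_2$ have a common wall.
\end{lemma}

\begin{proof}
Suppose that they have none. For $0\ne f\in J_1\cap J_2$, write $M_j\cong[m_j\,|\,p_j]$ with $\det m_j=f$.

{\em Step 1. If $f$ is reducible, there is a basis $k,l,e$ of $U_0$ with}
\begin{align}\label{eq:triangular}
m_1\cong\begin{pmatrix}k&e\\0&l\end{pmatrix},\qquad m_2\cong\begin{pmatrix}l&e\\0&k\end{pmatrix}\cong m_1^\top.
\end{align}
Indeed, both matrices can be made upper triangular, and the upper left entry of $m_j$ defines a wall of $s_j$. So the factors $k,l$ of $f$ are independent, lie in $U_0$, and appear in opposite orders. The upper right entry $e$ of $m_1$ is not in $\langle k,l\rangle$, since otherwise $l=0$ would also be a wall of $s_1$. By Lemma~\ref{lem:wall}, the second row $(0,l,l_2)$ of $M_1$ does not vanish at $a'$ or $b'$. So $l_2$ is nonzero at both points, and the minor of the last two columns shows that $e$ vanishes at both. The same applies to $m_2$. As $\dim U_0=3$, we obtain \eqref{eq:triangular}.

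{\em Step 2. $\dim(J_1\cap J_2)=1$.} Suppose that $J_1$ and $J_2$ share a pencil. It consists of the minors of $M_j$ that involve one generalized column $c_j$. If the entries of $c_j$ are dependent, the pencil is $k\langle l_1,l_2\rangle$ in the notation of \eqref{eq:wall}. Step 1 then gives $l_1,l_2\in U_0$, contradicting Lemma~\ref{lem:wall}. So $c_j$ vanishes on a plane $R_j$, which lies in the base locus of the pencil. If $R_1=R_2$, we may assume that $c_1=c_2$. Since $\det[c_1\,|\,d]$ determines the column $d$ modulo $c_1$, we get $M_1\cong M_2$, a contradiction.

Suppose that $R_1\cap R_2$ is a point. Then the pencil consists of $2\times2$ bilinear forms in the entries of $c_1$ and $c_2$, so it has a reducible member. Step 1 gives $L\subset R_1\cap R_2$, which is absurd.

So $R_1$ and $R_2$ span a hyperplane $h=0$. On it, all members of the pencil are multiples of the equation of $R_1\cup R_2$. Hence some member $f$ is divisible by $h$. Apply Step 1 to this $f$. Then $h$ is a multiple of $k$ or $l$, and it lies in the span of the entries of each $c_j$. But $c_j$ is a generalized column of $m_j$ with independent entries. By \eqref{eq:triangular}, the span for $c_1$ does not contain $k$, and the span for $c_2$ does not contain $l$. This contradiction proves Step 2.

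{\em Step 3.} Suppose that $m_2\cong m_1^\top$. We may assume that $m_2=m_1^\top$. The Pfaffians of
\[
\begin{pmatrix}0&m_1&p_1\\-m_1^\top&0&p_2\\-p_1^\top&-p_2^\top&0\end{pmatrix}
\]
span $J_1+J_2$, which has dimension five by Step 2. This is (C3), a contradiction.

{\em Step 4.} By Step 1 and \S~\ref{subsec:matrices}, in the remaining case $f$ has rank four and we may assume that $m_1=m_2=m$. Let $v$ be the unique point at which $m$ vanishes. The matrix $[m\,|\,p_1\,|\,p_2]$ has rank one on $\Gamma\setminus\{v\}$.

If $v\ne a',b'$, then $m$ determines which generalized rows vanish at $a'$ and at $b'$. So $\det m$ lifts to a common element of $N_{s_1}$ and $N_{s_2}$, contradicting Lemma~\ref{lem:bilinear}.

By symmetry, let $v=a'$. Arrange that the second row of $[m\,|\,p_1\,|\,p_2]$ vanishes at $b'$. Its first three entries then form the second camera of $s_1$. If all four entries are independent, this row is $B'$ in suitable coordinates, and the first row gives (C2). Otherwise a column operation turns $p_2$ into $(h,0)^\top$, and $h\ne0$ because $M_1\not\cong M_2$. The second row vanishes at no $z_i$, so $h$ vanishes on $\Z$. This is (C1), a contradiction.
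\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two} for $\rho\ge8$]
By \eqref{eq:quadrics}, $\dim I_2(\Gamma)\le5$, so any two of the spaces $J_s$ meet. Hence any two ordinary matches are related as in Lemma~\ref{lem:common}. When $Q$ is smooth, the zero set $P\cup Q$ of $J_s$ determines $Q$, $H$ and $P$. Three ordinary matches would therefore give three lines on one smooth quadric, pairwise in opposite rulings. This is impossible.
\end{proof}

\section{$\rho=7$}\label{sec:seven}

Now let $\rho=7$. By Lemmas~\ref{lem:common} and \ref{lem:share},
\begin{align}\label{eq:noshare}
\textup{distinct ordinary matches $s,s'$ have $J_s\cap J_{s'}=0$ and no common wall.}
\end{align}
Let $\Gamma_0$ consist of $a'$, $b'$ and seven points of $\Z$ with independent tensors. Then $I_2(\Gamma_0)=I_2(\Gamma)$, and the nine points impose independent conditions on quadrics. In particular, no four are collinear. They span $\PP^4$, since otherwise the square of a linear form would vanish on $\Gamma$, giving (C1). Evaluation embeds $U$ in $\CC^9$, where we multiply coordinatewise. Let $G=U^\perp$ be the $4$-dimensional space of linear relations among the nine points. This is their Gale transform.

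Let $s$ be ordinary. After a general row operation, the first row of $M_s$ vanishes nowhere on $\Gamma_0$, and the second is $t$ times the first for some $t\in\CC^9$. Other choices change $t$ by a M\"obius transformation. Each level set of $t$ lies in the zero set of a generalized row. Both $\{a'\}$ and $\{b'\}$ are level sets, since $Ax_i$ and $By_i$ are nonzero. Put
\[
U_t=\{u\in U:tu\in U\},\qquad G_t=\{g\in G:tg\in G\}.
\]
Since $U_t^\perp=G+tG$, we have $\dim U_t=\dim G_t+1$.

\begin{lemma}\label{lem:gale}
\begin{enumerate}
\item $\dim U_t=3$ and $\dim G_t=2$. The generalized columns of $M_s$ are the $(u,tu)^\top$ with $0\neq u\in U_t$. In particular, the M\"obius class of $t$ determines $s$.
\item No nonzero element of $G$ is supported on a level set of $t$.
\item The elements of $G_t$ have no common zero coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The three columns of $M_s$ are independent and have this form. A fourth independent column would give a $2\times4$ matrix of rank one on $\Gamma_0$, and hence on $\Gamma$. Undoing the row operation turns the new column into $(\alpha(x),\beta(y))^\top$. Then $\alpha-\beta$ is a nonzero form vanishing on the reconstruction of $s$, so $s$ satisfies (C1).

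(2) Such a level set is a dependent subset of $\Z$. It lies in the zero set of a generalized row, which is a line or a plane because the minors are independent. If three of its points are collinear, their line misses $a'$ and $b'$, and (C6) holds. Otherwise it has at least four points and lies in the plane $P$ of a wall $H$. The remaining points of $\Gamma_0\setminus P$, at most five, lie in $H$. The quadrics of $H$ through the line $P\cap H$ form a $7$-dimensional space, so two independent ones contain these points. For each such quadric $Q$, the set $P\cup Q$ is cut out by quadrics and contains $\Gamma_0$. So it contains $\Gamma$, and (C4) holds.

(3) Suppose that $G_t$ vanishes in coordinate $i$. Let $t'$ be obtained by changing $t_i$ slightly. Then $G_t\subset G_{t'}$, and by semicontinuity $U_{t'}$ is a $3$-dimensional space close to $U_t$. It gives a $2\times3$ matrix close to $M_s$ whose minors vanish on $\Gamma_0$, and hence on $\Gamma$. The generalized rows vanishing at $a'$ and $b'$ form a match $s'$ close to $s$, which is ordinary because (C1) is closed.

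By (2), $t$ is not constant on the seven points of $\Z$, so it takes at least four values on $\Gamma_0$. Therefore $t'$ is not a M\"obius transform of $t$, and $s'\ne s$. But $M_s$ and $M_{s'}$ share all the columns $(u,tu)^\top$ with $u_i=0$, and so they share a minor. This contradicts \eqref{eq:noshare}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two} for $\rho=7$]
Let $s\ne s'$ be ordinary, with vectors $t,t'$. Suppose that $u\neq0$ and that $u,tu,t'u,tt'u$ all lie in $U$. Regard these as linear forms. The determinant of
\[
\begin{pmatrix}u&t'u\\tu&tt'u\end{pmatrix}
\]
lies in $J_s\cap J_{s'}$, so it is zero. By unique factorization and symmetry, we may assume that $t'u=cu$ with $c\in\CC$. The columns $(u,cu)^\top$ and $(tu,c\,tu)^\top$ lie in the column span of $M_{s'}$ and have zero minor, so they are dependent. Hence $tu\in\CC u$ as well, and $u=0$ is a common wall. This contradicts \eqref{eq:noshare}.

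Let $W=G+tG$, which has dimension six. Taking orthogonal complements, we have shown that $W+t'W=\CC^9$. So $\{h\in W:t'h\in W\}$ has dimension three. It contains $G_{t'}+tG_{t'}$. Since $\dim G_{t'}=2$, some nonzero $g\in G_{t'}$ has $tg\in G_{t'}$. By Lemma~\ref{lem:gale}(2), $g$ and $tg$ are a basis of $G_{t'}$. By Lemma~\ref{lem:gale}(3), $g$ has no zero coordinate.

Thus $t$ is the ratio of the elements of a basis of $G_{t'}$, and its M\"obius class is determined by $s'$. So there is at most one ordinary match besides $s'$.
\end{proof}

This completes the proof of Theorem~\ref{thm:critical}.

\section{Isolated points of the centers-variety}\label{sec:isolated}

If a match is not flat, four image points in general position determine the identification of the two image planes, continuously in $(a,b)$. So the match is isolated in $\Sigma$ if and only if $(a,b)$ is isolated in the centers-variety. With Theorem~\ref{thm:critical}, this proves Theorem~\ref{thm:main}(3). It also proves the bound in Theorem~\ref{thm:main}(1), except in the following situation.

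\begin{proposition}\label{prop:flat}
If the centers-variety has an isolated point $(a_0,b_0)$ that comes from a flat match, then it has at most two other isolated points.
\end{proposition}

\begin{proof}
We first find planes $\Pi\ni a_0$ and $\Pi'\ni b_0$, transversal lines $\ell\ni a_0$ and $\ell'\ni b_0$, and a partition $F\sqcup O$ of the indices such that
\begin{align}\label{eq:FO}
\X_F\textup{ spans }\Pi,\quad\Y_F\textup{ spans }\Pi',\quad\X_O\subset\ell\setminus\Pi,\quad\Y_O\subset\ell'\setminus\Pi'.
\end{align}
If the image lies on a line, take the preimages of that line and put $O=\emptyset$. Were $\X$ collinear, we could move $a_0$ without changing the image. Otherwise the image consists of a set spanning a line and one more point, and we take the preimages of these. Were $\X_F$ collinear, its line would be skew to $\ell$, and we could slide $a_0$ along $\ell$. The same applies to $\Y$, so \eqref{eq:FO} holds. For any match, $a\in\Pi$ if and only if the image of $\X_F$ is collinear, if and only if $b\in\Pi'$.

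{\em A center pair with $a\notin\Pi$ is not isolated.} If $O=\emptyset$ or $a\in\ell$, then $a$ can be moved without changing the image, and likewise $b$ if $b\in\ell'$. Otherwise pick $i\in O$. The point $Ax_i$ differs from $Aa_0$ and $Bb_0$. Choose $g\in\GL(3)$ near the identity that fixes these two points and moves $Ax_i$. Keep $A|_\Pi$ and $B|_{\Pi'}$, and replace $A|_\ell$ and $B|_{\ell'}$ by the multiples of $gA|_\ell$ and $gB|_{\ell'}$ that agree with them at $a_0$ and $b_0$. This is a nearby match. Its first center has moved, since a camera with center off $\Pi$ is determined by that center and its restriction to $\Pi$.

{\em Center pairs with $a\in\Pi$.} By \cite[Theorem 4]{flatland}, projections from $a\in\Pi\setminus\X$ and $b\in\Pi'\setminus\Y$ can match $\X_F$ with $\Y_F$ on a line exactly when a bilinear form $f$ of rank two on $\Pi\times\Pi'$ has kernels $a,b$ and vanishes on the pairs in $F$. Here $f=\det(Ax,By)$ encodes the identification of the two image lines. The image of $\ell$ is a point off the image line if $a=a_0$, and a second line otherwise. So the condition for extending to a match of all the pairs is as follows.
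\begin{enumerate}
\item[(a)] If $\X_O$ and $\Y_O$ each have at most one distinct point, there is no condition.
\item[(b)] If only one of them does, say $\X_O$, the condition is $b=b_0$, that is, $f(\cdot,b_0)=0$.
\item[(c)] If neither does and $(a,b)\ne(a_0,b_0)$, the conditions are $a\ne a_0$, $b\ne b_0$, $f(a_0,b_0)=0$, and that $(a_0,\X_O)$ and $(b_0,\Y_O)$ be projectively equivalent on $\ell$ and $\ell'$. The last condition does not involve $f$.
\end{enumerate}
In each case there is a linear space $\mathcal L$ of forms, containing the form $f_0$ of the given match, with the following property. The center pairs in $\Pi\times\Pi'$ other than $(a_0,b_0)$ are the kernels of the forms in an open subset of $\{\det f=0\}\subset\PP\mathcal L$. This zero set has at most three irreducible components. Each isolated pair $(a,b)\neq(a_0,b_0)$ gives a component all of whose members are annihilated by $a$ and $b$. Distinct pairs give distinct components, and none of them contains $f_0$. So there are at most two such pairs.
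\end{proof}

\begin{remark}\label{rem:sharp}
The bound three is attained for $n=7$ by Theorem~\ref{thm:OT}. For $n\ge8$, let $\gamma\colon\Pi\dashrightarrow\Pi'$ be the Cremona map $u\mapsto v=(u_1u_2:u_0u_2:u_0u_1)$. Take $n-2$ general pairs on its graph. Add two pairs of distinct points on transversal lines $\ell,\ell'$ that meet the planes in a further general pair of the graph. The planar parts are not projectively equivalent, so every match has $a\in\Pi$. As in (c), its form $f$ vanishes at seven or more general points of the graph. The products $u_iv_j$ span a $7$-dimensional space on the graph, so $f=\sum c_iu_iv_i$ with $\sum c_i=0$. Exactly three such forms are singular, and each gives a match by (c). This completes the proof of Theorem~\ref{thm:main}.

For $n=8$, none of these matches is isolated for any seven of the pairs. Dropping a pair off the planes gives (C1), and dropping a planar pair gives (C4).
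\end{remark}

\section{Configurations with no four coplanar points}\label{sec:lgp}

Any two sets of five points with no four coplanar are projectively equivalent, so Theorem~\ref{thm:OT} already covers $n\le5$ in this setting.

\begin{theorem}\label{thm:lgp}
Suppose that neither $\X$ nor $\Y$ has four coplanar points, and that they are not projectively equivalent.
\begin{enumerate}
\item If $n=6$, the centers-variety is an irreducible rational surface. Its two projections are birational maps onto irreducible quadrics.
\item If $n\ge7$, the centers-variety has dimension at most one.
\item If $n\ge8$, it has at most two isolated points. This bound is attained for every $n\geq8$.
\end{enumerate}
\end{theorem}

\begin{proof}
No match is flat, since a plane and a line together contain at most five of the points. Take the first five points of both sets to be the coordinate points and $\mathbf 1=(1,1,1,1)$, and reorder the rest so that $x_6\ne y_6$. We use the notation of \S~\ref{sec:components}, with $h_t=\mathrm{diag}(t)$. Where $\mu_5=0$, we have $t=\mathbf 1$ and $b\in\langle x_6,y_6\rangle$, so this locus has dimension at most one. The rest of $\Sigma$ lies in $\PP^4_5$, which has coordinates $(b:c)$ with $t=b-c\mathbf 1$.

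For $i\ge6$ the matrix $T_i$ is $1$-generic. Otherwise there would be a covector $\omega\ne0$ and a scalar $\lambda$ with $\omega(h_tx_i)=\lambda\omega(b)$ identically. This means that $\omega(x_i)=0$ and $\omega_k(x_{ik}-\lambda)=0$ for all $k$, which is impossible because the coordinates $x_{ik}$ are distinct and nonzero. So $T_i$ defines a cubic scroll $S_i$ through $o=(0:1)$. Since $x_6\ne y_6$, we have $T_6(o)\ne0$.

(1) At a general point of $S_6$, the coordinates $c$, $b_k$ and $t_k$ are all nonzero. On this open subset of $\PP^4_5$, the center $a=(b_k/t_k)_k$ is constant only along curves. So a general point of $S_6$ has $a\notin\X$ and is a match. Every component of $\Sigma$ has dimension at least two, so $\Sigma$ is irreducible and birational to $S_6$. The map to $b$ is the projection from the smooth point $o$, which is birational onto a quadric. The statement for $a$ follows by symmetry.

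(2) If $S_6=S_7$, then $T_6\cong T_7$. Each of these matrices then has a unique generalized row vanishing at $o$, namely $b\bmod y_i$. This gives $y_6=y_7$, a contradiction. So $\dim(S_6\cap S_7)\le1$.

(3) Suppose that there are three isolated matches, and take one as $s_0$. No other match has a wall, since $\X$ does not lie in two planes. By Lemma~\ref{lem:share} and \eqref{eq:quadrics}, it follows that $\rho=7$. Any seven of the tensors are independent, since a product of two planes separates one pair from six others. So the first eight pairs define $\Sigma$ near any match, and after rescaling, $\sum_{i\le8}y_ix_i^\top=0$. Thus the rows of $[y_1\cdots y_8]$ span the linear relations among $x_1,\ldots,x_8$.

Given $B$ and $\tau\in(\CC^*)^8$, a camera $A$ with $Ax_i=\tau_iBy_i$ for $i\le 8$ therefore exists if and only if
\[
\sum_{i\le8}\tau_iy_iy_i^\top\in\CC\,bb^\top.
\]
Locally these are nine equations on $(\tau,b)\in\PP^7\times\PP^3$. So no match is isolated, a contradiction.

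For sharpness, start with seven generic pairs and two of their matches, $s_0$ and $s$. As above, $s$ has no wall, so $M_s$ defines a cubic scroll. Add $n-7$ general points of this scroll to $\Z$, and project from $a'$ and $b'$. Both projections of the scroll are irreducible and span $\PP^3$, so no four points become coplanar. The set of matches remains finite and still contains $s_0$ and $s$.
\end{proof}

\end{document}
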